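\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newenvironment{enuma}{\begin{enumerate}[\upshape(a)]}{\end{enumerate}}
\newenvironment{enumr}{\begin{enumerate}[\upshape(i)]}{\end{enumerate}}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bG}{\mathbf G}
\newcommand{\Fin}{\mathfrak{Fin}}
\newcommand{\nsg}{\trianglelefteq}
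\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Vanishing of higher limits for locally finite groups]
{Vanishing of higher limits over orbit categories of locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliver constructed a spectral sequence which computes the functors
$\Lambda^*(G;-)$ of a locally finite group $G$ from those of its finite
subgroups. We show that with $p$-local coefficients it has only finitely many
nonzero rows, whatever $G$ may be, and we give a sharp bound. We also determine
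the locally finite groups for which $\Lambda^*(G;-)$ is identically zero.
Equivalently, we extend Quillen's conjecture, with the necessary correction,
from finite to locally finite groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime. For a group $G$, let $\cO_p(G)$ be the category of orbits
$G/P$, with $P$ a $p$-subgroup, and equivariant maps. A $\Z G$-module $M$ gives
a contravariant functor $F_M$ on $\cO_p(G)$, with value $M$ on the free orbit
and $0$ on all others. Its higher limits are the groups $\Lambda^*(G;M)$ of
Jackowski, McClure, and Oliver \cite{JMO}, the basic pieces in computations of
higher limits over orbit categories.

For locally finite $G$, with poset of finite subgroups $\Fin(G)$, Oliver
\cite[Theorem A]{O} constructed a first quadrant spectral sequence
\begin{equation}\tag{$*$}\label{e:ss}
E_2^{ij}(G;M)=\lim\nolimits^i_{\Fin(G)}\Lambda^j(-;M)\ \Longrightarrow\
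\Lambda^{i+j}(G;M).
\end{equation}
He deduced that $\Lambda^*(G;M)=0$ if $M$ is $p$-local and some element of
order $p$ acts trivially on it \cite[Theorem D]{O}, which repaired a proof in
\cite{BLO}. He also bounded the degrees of $\Lambda^*(G;M)$, for $p$-local $M$,
when $G$ is countable and has a finite Sylow $p$-subgroup \cite[Lemma 4.1]{O}.

The number of columns in \eqref{e:ss} is controlled by the cardinality of $G$.
No bound on the rows is apparent when $G$ has infinite $p$-rank, since its
finite subgroups can then have $\Lambda^j\ne0$ for arbitrarily large $j$. Our
first result is that there always is one.

Call a locally finite group $G$ \emph{$p$-tame} if it has a normal subgroup
$L\ge O_{p'}(G)$ such that
\begin{itemize}
\item $L/O_{p'}(G)$ is a direct product of finitely many (possibly no) simple
groups of Lie type over infinite locally finite fields of characteristic $p$,
and
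\item $G/L$ has finite $p$-rank.
\end{itemize}
These simple groups have infinite $p$-rank, so $L$ is unique. Let $\delta(G)$
be $\rk_p(G/L)$ plus the sum of the ranks of their $BN$-pairs.

\begin{Th}\label{ThA}
Fix a prime $p$ and a locally finite group $G$.
\begin{enuma}
\item If $G$ is not $p$-tame, then $E_2^{**}(G;M)=0$, and hence
$\Lambda^*(G;M)=0$, for every $\Z G$-module $M$.
\item If $G$ is $p$-tame, then $E_2^{ij}(G;M)=0$ for all $j>\delta(G)$ and every
$\Zp G$-module $M$. If also $|G|\le\aleph_m$ with $m$ finite, then
$\Lambda^n(G;M)=0$ for all such $M$ and all $n>\delta(G)+m+1$.
\end{enuma}
\end{Th}

The two parts are Theorems \ref{t:wild} and \ref{t:rows}. The latter also
identifies the highest nonzero row for each $G$. Both bounds in (b) are
attained, for all values of $\delta(G)$ and $m$ (Example \ref{x:sharp}), and
they do not come from bounds for the finite subgroups (Example \ref{x:pro}).

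By \cite[Proposition 3.4]{O}, the functors $\Lambda^*(G;-)$ also vanish when
$O_p(G)\ne1$. The next theorem says that there is no third reason for them to
vanish.

\begin{Th}\label{ThB}
Fix a prime $p$ and a field $k$. For a locally finite group $G$, the following
are equivalent:
\begin{enuma}
\item $\Lambda^*(G;M)=0$ for every $\Z G$-module $M$;
\item $\Lambda^*(G;M)=0$ for every $kG$-module $M$;
\item the poset of nontrivial finite $p$-subgroups of $G$ is acyclic;
\item $O_p(G)\ne1$, or $G$ is not $p$-tame.
\end{enuma}
\end{Th}

This turns \cite[Theorem D]{O} into a necessary and sufficient condition.

\begin{Th}\label{ThC}
Fix a prime $p$, a locally finite group $G$, and $C\nsg G$. Then
$\Lambda^*(G;M)=0$ for every $\Zp G$-module $M$ on which $C$ acts trivially if
and only if $C$ has an element of order $p$, or $O_p(G/C)\ne1$, or $G$ is not
$p$-tame.
\end{Th}

Theorems \ref{ThB} and \ref{ThC} are proved at the end of Section
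\ref{s:nonzero}. All three theorems use the classification of finite simple
groups. Finite groups are $p$-tame, so Theorem \ref{ThB} contains the rational
form of Quillen's conjecture \cite{Q}:
\begin{equation}\tag{Q}\label{e:Q}
\parbox{.82\textwidth}{If $K$ is finite and $O_p(K)=1$, then the poset of
nontrivial $p$-subgroups of $K$ has nonzero reduced rational homology.}
\end{equation}
We take this as an input. For odd $p$ it is due to Aschbacher--Smith,
Piterman--Smith, and D\'iaz Ramos \cite{AS,PS,D2}; for $p=2$ we rely on the
recent preprint \cite{OAI}, which covers all primes. It is applied once, to a
single finite section of $G$, in the proof of Theorem \ref{t:nonzero}. Theorem
\ref{ThA} and the vanishing statements in Theorems \ref{ThB} and \ref{ThC} are
independent of it. One cannot get Theorem \ref{ThB} simply by applying
\eqref{e:Q} to the finite subgroups of $G$, since their homology classes can
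die in the union.

Section \ref{s:back} translates the problem into one about posets, and Section
\ref{s:finite} supplies auxiliary estimates for finite groups. In Section
\ref{s:zero} we prove Theorem \ref{ThA}, by replacing the poset of
$p$-subgroups of a $p$-tame group with a finite dimensional complex. Section
\ref{s:nonzero} constructs cycles which survive in the union, and Section
\ref{s:ex} contains examples. The purely group theoretic arguments are
collected in an appendix.

\textbf{Notation:} The prime $p$ is fixed, and $G$ is always locally finite. We
write
\begin{itemize}
\item $\cS(G)\supseteq\cA(G)$ for the posets of nontrivial finite
$p$-subgroups, and of those which are elementary abelian;
\item $\rk_p(G)$ and $\srk_p(G)$ for the suprema of the ranks of finite
elementary abelian $p$-subgroups and $p$-sections (by Lemma \ref{l:rank}, one
is finite if the other is); and
\item $X^B$ for a fixed point set, $M_N$ for coinvariants,
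$M^\vee=\Hom(M,\Q/\Z)$, and ${}^gH=gHg^{-1}$.
\end{itemize}
A \emph{hyperplane} of an elementary abelian $p$-group is a subgroup of index
$p$.

\section{Background on posets and \texorpdfstring{$\Lambda$}{Lambda}-functors}
\label{s:back}

For a simplicial complex or poset $X$, let $D(X)$ be its augmented chain
complex, graded by the number of vertices, and set
\[h_j(X)=H_j(D(X))=\widetilde H_{j-1}(X).\]
Thus $h_0(\emptyset)=\Z$, and $D(X*Y)=D(X)\otimes D(Y)$. The join $X*Y$ of two
posets is ordered with $X$ below $Y$. We abbreviate $D(G)=D(\cS(G))$ and
$h_j(G)=h_j(\cS(G))$.

We use the following facts from \cite{Q}. A map of posets $f\colon X\to Y$ is a
homotopy (homology) equivalence if all fibers $f^{-1}(Y_{\le y})$, or all
fibers $f^{-1}(Y_{\ge y})$, are contractible (acyclic). The inclusion
$\cA(G)\subseteq\cS(G)$ is a homotopy equivalence, and these posets are
contractible if $G$ is finite and $O_p(G)\ne1$.

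If $N\nsg G$ is a $p'$-group, then by Sylow's theorem each chain in $\cS(G/N)$
lifts to $\cS(G)$, uniquely up to $N$-conjugacy. So
\begin{equation}\label{e:coinv}
D(G)_N\cong D(G/N),
\end{equation}
and $\cS(G)\cong\cS(G/N)$ if $N$ is central. Also, $(-)_N$ is exact on
$\Zp N$-modules, being a directed colimit of exact functors.

For finite groups, the next description is essentially Grodal's \cite{Gr}.

\begin{Prop}\label{p:ext}
There are free $\Z G$-resolutions $F(G)\to D(G)$, natural for inclusions of
groups, such that $\Lambda^*(G;M)\cong H^*(\Hom_G(F(G),M))$ naturally. Moreover,
$F(G)=\bigcup_{K\in\Fin(G)}F(K)$, and each $F(K)$ is finitely generated in each
degree.
\end{Prop}

\begin{proof}
By \cite[Theorem B]{O}, we may compute $\Lambda^*$ using only finite
$p$-subgroups. Let $\cE$ be the category whose objects are the cosets $gP$ of
finite $p$-subgroups, with one morphism $gP\to hQ$ if ${}^gP\le{}^hQ$ and none
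otherwise. Let $\cE'$ be the full subcategory where $P\ne1$, and let $F(G)$ be
the relative chain complex of the nerves of $(\cE,\cE')$. In degree $n$, it is
the free $\Z G$-module on the sequences $G/1\to G/P_1\to\dots\to G/P_n$. So
$\Hom_G(F(G),M)$ is the bar complex of $F_M$ \cite[Proposition 1.3]{O}. The
equivariant functor $gP\mapsto{}^gP$ is an equivalence from $(\cE,\cE')$ to
$(\cS(G)\cup\{1\},\cS(G))$, a pair whose normalized chain complex is $D(G)$.
\end{proof}

Set $\Lambda_j(G;M)=H_j(F(G)\otimes_GM)=\Tor_j^{\Z G}(D(G),M)$. For each abelian
group $A$,
\begin{equation}\label{e:dual}
\begin{gathered}
\Lambda_j(G;M)=\colim_{K\in\Fin(G)}\Lambda_j(K;M),\qquad
\Lambda^j(G;M^\vee)=\Lambda_j(G;M)^\vee,\\
\Lambda_j(G;\Z G\otimes A)=H_j(D(G)\otimes A).
\end{gathered}
\end{equation}

\begin{Lem}\label{l:row}
Let $R=\Z$ or $\Zp$, and fix $j$. The $j$-th row of $E_2(G;M)$ is zero for all
$RG$-modules $M$ if and only if $\Lambda_j(G;M)=0$ for all $RG$-modules $M$.
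\end{Lem}

\begin{proof}
One implication holds because $E_2^{0j}(G;M^\vee)=\Lambda_j(G;M)^\vee$. For the
other, fix $M$ and $K\in\Fin(G)$, and set $I=\Lambda_j(K;M^\vee)$. For finite
$K'$, the functor $\Lambda_j(K';-)$ commutes with products, and
$\Lambda_j(K';M^\vee)=\Lambda^j(K';M)^\vee$. The tautological element of
$\Lambda_j(K;(M^\vee)^I)=I^I$ dies in $\Lambda_j(G;(M^\vee)^I)=0$, and hence
already for some finite $K'\ge K$. This says that
$\Lambda_j(K;M^\vee)\to\Lambda_j(K';M^\vee)$ is zero, and hence that
$\Lambda^j(K';M)\to\Lambda^j(K;M)$ is zero. So the system $\Lambda^j(-;M)$ is
pro-zero, and all of its derived limits vanish \cite[\S15]{Ma}.
\end{proof}

The next lemma is a form of the fiber spectral sequence \cite{Q,BWW}.

\begin{Lem}\label{l:fiber}
Let $f\colon X\to Y$ be a map of finite posets, and adjoin a least element $0$
to $Y$ to form $\widehat Y$. For $y\in\widehat Y$, set $X_y=f^{-1}(Y_{\le y})$
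and $T_y=D(Y_{>y})\otimes D(X_y)$.
\begin{enuma}
\item If $h_d(X)\ne0$, then $H_d(T_y)\ne0$ for some $y\in\widehat Y$.
\item If $H_d(T_y)=0$ for all nonmaximal $y\in Y$, then the kernel of
$h_d(X)\to h_d(Y)$ is generated by the images of the $h_d(X_y)$ for $y$
maximal.
\end{enuma}
\end{Lem}

\begin{proof}
Let $T(f)\subseteq C_*(\widehat Y)\otimes D(X)$ be spanned by the elements
$(y_0<\dots<y_n)\otimes\sigma$ with $\sigma\subseteq X_{y_0}$. For each chain
$\sigma$, the set of $y$ with $\sigma\subseteq X_y$ has a least element. So the
augmentation $T(f)\to D(X)$ is a quasi-isomorphism. Filtering by $y_0$ gives
the subquotients $T_y$, and this proves (a). Those for $y$ maximal are
subcomplexes, while $T_0$ is a quotient. The quotient map factors as
$T(f)\to T(\mathrm{Id}_Y)\to T_0$, and the second map is a quasi-isomorphism
since each $Y_{\le y}$, for $y\in Y$, is a cone. So the kernel of $f_*$ is that
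of $H_d(T(f))\to H_d(T_0)$, and (b) follows.
\end{proof}

The following criterion and the method of proof are Meshulam's \cite{Me1,Me2}.

\begin{Lem}\label{l:flag}
Let $\Gamma$ be a nonempty finite flag complex in which any set of at most $2d$
vertices lies in the closed star of a vertex. Then $h_e(\Gamma)=0$ for all
$e\le d$.
\end{Lem}

\begin{proof}
This is clear if $d=0$ or $\Gamma$ is a simplex. Otherwise, choose nonadjacent
vertices $u,v$. Let $\Gamma_0$ be the intersection of their links, and let
$\Gamma'$ be the flag complex obtained by adding the edge $uv$. Then $\Gamma_0$
satisfies the hypothesis for $d-1$, and $\Gamma'$ satisfies it for $d$. Now use
the exact sequence $h_{e-1}(\Gamma_0)\to h_e(\Gamma)\to h_e(\Gamma')$ and
induction on $d$ and on the number of missing edges.
\end{proof}

To pass from a normal subgroup to the whole group, we use a variant of
constructions for finite groups in \cite{SW,PS}.

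\begin{Defi}
For $J\nsg G$, set $\cB_J=\{B\in\cA(G)\mid B\cap J=1\}$. For a $G$-poset $X$,
let $W_J(X)$ be the simplicial complex with simplices $\sigma\sqcup\tau$, where
$\sigma$ is a chain in $\cB_J$ and $\tau$ is a chain in $X^{\max\sigma}$. Either
chain may be empty, and $\max\emptyset=1$. A map of $G$-posets $X\to X'$ is a
\emph{fixed point equivalence} if $X^B\to X'^B$ is a homology equivalence for
each finite $p$-subgroup $B\le G$, including $B=1$.
\end{Defi}

\begin{Lem}\label{l:W}
Let $J\nsg G$.
\begin{enuma}
\item There is a $G$-map from the poset of nonempty simplices of
$W_J(\cS(J))$ to $\cS(G)$ which is a homotopy equivalence.
\item $W_J$ sends fixed point equivalences to homology equivalences.
\item If $J=HL$, where $H,L\nsg G$ commute and $H\cap L$ is a $p'$-group, then
there is a fixed point equivalence $\cS(J)\to\cS(H)*\cS(L)$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} Send $\sigma\sqcup\tau$ to $(\max\sigma)(\max\tau)$. The fiber
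under $P$ is a cone with apex $P\cap J$ if this is nontrivial, and is the
contractible complex $\cA(P)$ otherwise.

\step{(b)} Filter $D(W_J(X))$ by $|\sigma|$. The subquotients are sums of
shifts of the complexes $D(X^{\max\sigma})$.

\step{(c)} We have $\cS(J)\cong\cS(H\times L)$. Send $P\le H\times L$ to its
projection to $L$ if this is nontrivial, and to $P\in\cS(H)$ otherwise. On
$B$-fixed points, the fiber under $Q\in\cS(H)^B$ is a cone. The fiber under
$Q\in\cS(L)^B$ is $\cS(H\times Q)^B$, which is contracted by $P\le PQ\ge Q$.
\end{proof}

\section{Posets of \texorpdfstring{$p$}{p}-subgroups of finite groups}
\label{s:finite}

We need two connectivity estimates, and rough bounds suffice. For solvable
$N$, a stronger form of the first is due to Quillen \cite[Theorem 11.2]{Q}. The
corresponding questions about simple connectivity were studied by Aschbacher
\cite{A}.

\begin{Prop}\label{p:coprime}
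Let an elementary abelian $p$-group $A$ act on a finite $p'$-group $N$, with
semidirect product $NA$. If $d\ge1$ and $\rk(A)\ge3d-1$, then $h_d(NA)=0$.
\end{Prop}

\begin{proof}
Recall that if $A\ne1$, then $N$ is generated by the $C_N(A')$ for hyperplanes
$A'<A$. If $\rk(A)\ge2$, these subgroups stabilize the connected component of
$\cA(NA)$ containing $A$. This proves the case $d=1$. Let $d\ge2$, and use
induction on $d$. Note that $h_d(NA)$ is a functor of the $A$-group $N$, and
vanishes for $N=1$. In Steps 1--3 we assume only that $\rk(A)\ge3d-3$.

\step{Step 1.} \emph{For each hyperplane $A'<A$, the map $h_d(NA')\to h_d(NA)$
is onto.} The members of $\cA(NA)$ which meet $NA'$ nontrivially form a poset
which deformation retracts to $\cA(NA')$. Each other member $B$ has order $p$,
and its link is isomorphic to $\cA(C_{NA'}(B))$. Up to conjugacy $B\le A$, and
$h_{d-1}(C_N(B)A')=0$ by induction. The claim follows from the exact sequence
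of the pair.

\step{Step 2.} \emph{If $N_1\nsg N$ is $A$-invariant and $\bar N=N/N_1$, then
the kernel of $h_d(NA)\to h_d(\bar NA)$ is generated by the $N$-translates of
the image of $h_d(N_1A)$.} Apply Lemma \ref{l:fiber}(b) to
$\cA(NA)\to\cA(\bar NA)$. If $1<B<A$ and $H_d(T_B)\ne0$, then by the K\"unneth
formula there are $e,e'\ge1$ with $e+e'\le d$ such that $h_e(N_1B)$ and
$h_{e'}(C_{\bar N}(B)\rtimes(A/B))$ are nonzero. By induction,
$\rk(A)\le(3e-2)+(3e'-2)\le3d-4$, a contradiction.

\step{Step 3.} \emph{If $N=N_1\times\dots\times N_t$ with $A$-invariant
factors, then $h_d(NA)=\bigoplus_ih_d(N_iA)$ via the inclusions and
projections, and $N_j$ acts trivially on the $i$-th summand for $j\ne i$.} We
may take $t=2$. For each hyperplane $A'$, the group $C_{N_2}(A')$ centralizes
$N_1A'$, so it fixes the image of $h_d(N_1A)$ by Step 1. Hence $N_2$ fixes this
image. By Step 2, the image is the kernel of the split surjection onto
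$h_d(N_2A)$, and the claim follows.

\step{Step 4.} Now let $\rk(A)\ge3d-1$, and let $N$ be a counterexample of
least order. Then $A$ acts faithfully, since $O_p(NA)=1$, and $N$ is a minimal
normal subgroup of $NA$ by Step 2. As $A$ is not cyclic, $N$ is not abelian. So
$N$ is a product of simple groups permuted transitively by $A$. The stabilizer
$A_0$ of a factor acts faithfully on it, since $A$ is abelian. Coprime
automorphism groups of simple groups are cyclic \cite[Theorem 7.1.2]{GLS}, so
$|A_0|\le p$. Write $A=A'\times T$ with $A_0\le A'$ and $\rk(T)=2$. Then
$N=\prod_{t\in T}{}^tN_0$ for some $A'$-invariant subgroup $N_0$. By Steps 1
and 3, there is an $NA$-linear surjection
\[\pi\colon h_d(NA')=\bigoplus_{t\in T}tV\longrightarrow h_d(NA),\qquad
\text{where }V=h_d(N_0A').\]

For $U\le T$, set $\nu_U=\sum_{u\in U}u$. If $|U|=p$, then by Step 3 the
diagonal homomorphism $N_0\to C_N(U)\le N$, $x\mapsto\prod_{u\in U}{}^ux$,
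induces $v\mapsto\nu_Uv$. Since $\cA(C_N(U)A)$ is contractible, we get
$\nu_U\pi(V)=0$. So $\nu_U$ annihilates $h_d(NA)$. The identity
$\sum_{|U|=p}\nu_U=p+\nu_T$ shows that $p$ annihilates it too. Also, for
$v\in V$, the element $\pi(v)=-\sum_{1\ne u\in U}\pi(uv)$ is fixed by $N_0$ as
well as by the other factors ${}^tN_0$. So $N$ acts trivially on $h_d(NA)$. By
\eqref{e:coinv},
\[h_d(NA)=(h_d(NA)\otimes\Zp)_N\cong h_d(A)\otimes\Zp=0.\qedhere\]
\end{proof}

\begin{Defi}\label{d:system}
An \emph{$m$-system} in a finite group is a nonempty set of subgroups,
invariant under conjugation, such that each member $U$ has $\srk_p(U)\ge m$,
and any $m$ members (not necessarily distinct) are centralized by some member.
\end{Defi}

\begin{Prop}\label{p:system}
For each $d\ge1$, there is $m$ such that $h_d(K)=0$ whenever $K$ is finite and
$\bar K=K/O_{p'}(K)$ has an $m$-system.
\end{Prop}

\begin{proof}
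Set $s=p^{4d}$ and $m=3(3ds)^2+1$, and fix an $m$-system in $\bar K$. Apply
Lemma \ref{l:fiber}(a) to $\cA(K)\to\cA(\bar K)$. By Proposition
\ref{p:coprime}, it suffices to show that $h_e(\cA(\bar K)_{>B})=0$ for all
$e\le d$ and all elementary abelian $B\le\bar K$ with $0\le\rk(B)\le3d$.

Let $\Gamma$ be the flag complex whose vertices are the elements of order $p$
in $C_{\bar K}(B)\smallsetminus B$, and whose simplices are the commuting
sets. The map $\sigma\mapsto\gen{B,\sigma}$ has simplices as fibers, so
$\Gamma\simeq\cA(\bar K)_{>B}$. Call a vertex \emph{small} if it lies in a
subgroup generated by at most $s$ members of the system. Filter $D(\Gamma)$ by
the number of vertices which are not small. The subquotients are sums of
complexes $D(\Gamma_\sigma)$ shifted up by $|\sigma|$. Here $\sigma$ is a
possibly empty simplex without small vertices, and $\Gamma_\sigma$ is the full
subcomplex on the small vertices which commute with $\sigma$. So it is enough
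to check the hypothesis of Lemma \ref{l:flag} for $\Gamma_\sigma$ when
$|\sigma|\le d$.

Set $A=\gen{B,\sigma}$, so that $|A|\le s$. Let $Y$ be a possibly empty set of
at most $2d$ vertices of $\Gamma_\sigma$. Since $2ds\le m$, some member $U$ of
the system centralizes $Y$. As $A$ centralizes $Y$, so does
$R=\gen{{}^aU\mid a\in A}$. Any element of order $p$ in
$C_R(A)\smallsetminus B$ is thus a vertex of $\Gamma_\sigma$ whose closed star
contains $Y$.

Suppose there is no such element, and let $P$ be an $A$-invariant Sylow
$p$-subgroup of $R$. For each abelian $V\nsg PA$ contained in $P$, we have
$\rk(V)\le|A|\cdot\rk(C_V(A))\le3ds$. By Lemma \ref{l:rank},
$\srk_p(R)\le3(3ds)^2<m$, which is impossible since $U\le R$.
\end{proof}

\section{Vanishing theorems}\label{s:zero}

\begin{Thm}\label{t:wild}
If $G$ is not $p$-tame, then $\cS(G)$ is acyclic, and $E_2^{**}(G;M)=0$ for each
$\Z G$-module $M$.
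\end{Thm}

\begin{proof}
Assume that $h_d(G)\ne0$. If $d=0$, then $G$ is a $p'$-group, and so is
$p$-tame. If $d\ge1$, choose $K_0\in\Fin(G)$ which carries a cycle that does
not bound in $\cS(G)$. Then $h_d(K)\ne0$ for all finite $K\ge K_0$. By
Proposition \ref{p:system}, there is $m$ such that none of these groups
$K/O_{p'}(K)$ has an $m$-system. So $G$ is $p$-tame by Propositions
\ref{p:nosystem} and \ref{p:structure}(a). This proves the first statement,
and the second follows from Lemma \ref{l:row}.
\end{proof}

For the rest of the section, $G$ is $p$-tame, $N=O_{p'}(G)$, and $L$ is as in
the definition. Let $\Delta$ be the $G$-poset of preimages in $L$ of the proper
parabolic subgroups of $L/N$. Its realization is the spherical building of
$L/N$. A pair of opposite Borel subgroups determines an apartment
$\Sigma\subseteq\Delta$. Their intersection is a $p'$-group which fixes
$\Sigma$ pointwise. When $L=N$, we have $\Delta=\Sigma=\emptyset$, the sphere of
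dimension $-1$, and we regard case (ii) below as holding.

The following argument comes from Serre's theory of complete reducibility
\cite[\S2]{Se}.

\begin{Lem}\label{l:building}
For each finite $p$-subgroup $Q\le G$, either
\begin{enumr}
\item $\Delta^Q$ is contractible; or
\item $Q$ normalizes each of two opposite Borel subgroups of $L/N$, and for the
corresponding apartment, $|\Sigma^Q|$ is a sphere and a retract of
$|\Delta^Q|$.
\end{enumr}
If $Q\cap L\ne1$, then \textup{(i)} holds.
\end{Lem}

\begin{proof}
By \eqref{e:Lie}, $Q$ normalizes a product of finite subfield subgroups of the
factors of $L/N$, and hence a Sylow $p$-subgroup of this product. That subgroup
lies in a unique Borel subgroup of $L/N$. So $Q$ stabilizes a chamber $c$ and
fixes its barycenter $z$. If no point of $|\Delta|^Q$ is antipodal to $z$, then
the unique geodesics to $z$ contract $|\Delta|^Q=|\Delta^Q|$. Otherwise, $Q$
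stabilizes a chamber opposite to $c$, and acts orthogonally on the apartment
$\Sigma$ containing the two. The retraction onto $\Sigma$ centered at $c$ is
$Q$-equivariant, so (ii) holds. In this case $Q\cap L$ embeds in the
intersection of the two Borel subgroups, and hence is trivial.
\end{proof}

For the use of buildings in place of components of finite groups, see
\cite{P2}. In the next result the fields must be infinite, because of the
subgroup $N$ (see Example \ref{x:pro}).

\begin{Prop}\label{p:replace}
Order $\cS(L)\cup\Delta$ by inclusion. Then the inclusions of $\cS(L)$ and of
$\Delta$ into this poset are fixed point equivalences.
\end{Prop}

\begin{proof}
Fix a finite $p$-subgroup $B\le G$. For $P\in\cS(L)^B$, the members of
$\Delta^B$ which contain $P$ form the poset $\Delta^{PB}$, since parabolic
subgroups are self-normalizing. This is contractible by Lemma
\ref{l:building}, which proves the claim for $\Delta$.

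For the other inclusion, we must show that $\cS(H)^B$ is acyclic for each
$H\in\Delta^B$. The map $P\mapsto C_P(B)$ is a deformation retraction onto
$\cS(C_H(B))$. The center of the unipotent radical of $H/N$ is infinite of
finite exponent, so $Z=\Omega_1(Z(O_p(H/N)))$ is an infinite elementary abelian
group. Then $C_Z(B)$ is also infinite, since $B$ is a finite $p$-group. It is
normal in $C_{H/N}(B)$, which is isomorphic to $C_H(B)/C_N(B)$ by coprime
action.

The quotient of a $p$-tame group by its largest normal $p'$-subgroup has no
infinite normal elementary abelian $p$-subgroup: such a subgroup would meet the
product of simple groups trivially, and hence embed in a group of finite
$p$-rank. So $C_H(B)$ is not $p$-tame, and $\cS(C_H(B))$ is acyclic by Theorem
\ref{t:wild}.
\end{proof}

\begin{Thm}\label{t:rows}
Let $G$ be $p$-tame.
\begin{enuma}
\item For each $\Zp G$-module $M$, $E_2^{ij}(G;M)=0$ for $j>\delta(G)$. If
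$|G|\le\aleph_m$ with $m$ finite, then $\Lambda^n(G;M)=0$ for
$n>\delta(G)+m+1$.
\item If some row is nonzero for some $\Zp G$-module, then the index of the
highest such row is the largest $j$ for which
$\widetilde H_{j-1}(\cS(G);A)\ne0$ for some $\Zp$-module $A$.
\end{enuma}
\end{Thm}

\begin{proof}
\textbf{(a)} Set $W=W_L(\Delta)$. By Lemma \ref{l:W} and Proposition
\ref{p:replace}, $D(G)$ and $D(W)$ are isomorphic in the derived category of
$\Z G$. Members of $\cB_L$ embed in $G/L$, so each simplex of $W$ has at most
$\delta(G)$ vertices. An element which stabilizes a simplex fixes its vertices.

We claim that $W^Q$ is acyclic for each $Q\in\cS(G)$. Its simplices are the
$\sigma\sqcup\tau$ with $\sigma\subseteq\cB_L^Q$ and
$\tau\subseteq\Delta^{Q\cdot\max\sigma}$. If $Q\cap L\ne1$, then all of the
posets $\Delta^{Q\cdot\max\sigma}$ are contractible by Lemma \ref{l:building},
and the claim follows upon filtering by $|\sigma|$. If $Q\cap L=1$, the same
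filtration shows that $W^Q$ has the homology of the subcomplex where $\sigma$
lies in
\[\cB'=\{B\in\cB_L^Q\mid BQ\cap L=1\}.\]
Filter this subcomplex by $|\tau|$. The subquotients are sums of shifts of the
$D(\cB'_\tau)$, where $\tau$ is a possibly empty chain in $\Delta^Q$ and
$\cB'_\tau$ consists of the members of $\cB'$ which fix $\tau$. For
$Z\le Z(Q)$ of order $p$, the inequalities $B\ge C_B(Q)\le C_B(Q)Z\ge Z$
contract $\cB'_\tau$. This proves the claim.

Let $S\in\cS(G)$, and set $W_s=\bigcup_{1\ne Q\le S}W^Q$. All intersections of
these subcomplexes are acyclic, so $W_s$ is acyclic. Thus $D(W)$ is
quasi-isomorphic to $D(W)/D(W_s)$, a complex of free $\Z S$-modules in degrees
at most $\delta(G)$. For $S=1$, $D(W)$ is itself such a complex. By transfer to
a Sylow $p$-subgroup,
\begin{equation}\label{e:tor}
\Tor_j^{\Z K}(D(G),M)=0\qquad\text{for all }j>\delta(G)
\end{equation}
whenever $K\in\Fin(G)$ and $M$ is a $\Zp K$-module. For a $\Zp G$-module $M$,
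the colimit over $K$ of these groups is $\Lambda_j(G;M)$. So Lemma \ref{l:row}
gives the first statement. The second follows since $\lim^i$ vanishes for
$i\ge m+2$ over directed sets of cardinality at most $\aleph_m$ \cite{Gb}.

\step{(b)} If $H_j(D(G)\otimes A)\ne0$ for a $\Zp$-module $A$, then row $j$ is
nonzero for some $\Zp G$-module, by \eqref{e:dual} and Lemma \ref{l:row}.
Conversely, by \eqref{e:tor} there is a largest $j$ such that
$\Tor_j^{\Z K}(D(G),M)\ne0$ for some finite $K$ and some $\Zp K$-module $M$. As
in (a), all higher rows vanish. Embed $M$ in the induced module
$\Z K\otimes M$. By maximality of $j$, this embeds $\Tor_j^{\Z K}(D(G),M)$ in
$H_j(D(G)\otimes M)$, which is therefore nonzero.
\end{proof}

\section{Nonvanishing theorems}\label{s:nonzero}

Fix a field $k$. In this section, chains have coefficients in $k$. Let
$B\in\cA(G)$ have rank $r$, and let $R\le G$. By an \emph{$R$-cycle for $B$} we
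mean a cycle in $D_r(\cA(G))\otimes k$ such that the largest term of each chain
occurring in it is $R$-conjugate to $B$, and is equal to $B$ for at least one
of them. For a nonzero cycle, the last condition can always be arranged by
conjugating.

The proof of (ii) below adapts a counting argument of D\'iaz Ramos
\cite[\S\S3--4]{D1} for coprime actions.

\begin{Lem}\label{l:cycle}
An $R$-cycle for $B$ exists if either
\begin{enumr}
\item $R$ is a $p'$-group normalized by $B$, and $C_B(R)=1$; or
\item the hyperplanes $B'<B$ with $[C_R(B'):C_R(B)]=\infty$ have trivial
intersection.
\end{enumr}
\end{Lem}

\begin{proof}
\textbf{(i)} Choose a finite $B$-invariant subgroup $R_0\le R$ on which $B$
acts faithfully. Then $\widetilde H_{r-1}(\cA(R_0B);\Q)\ne0$, by a theorem of
Quillen and Alperin \cite[Theorem 8.2.12]{Sm}. This is the top dimension, so
there is a nonzero cycle over $k$ as well. The largest terms of its chains are
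Sylow subgroups of $R_0B$.

\step{(ii)} Choose such hyperplanes $B_1,\dots,B_r$ with trivial intersection,
and a finite $K\le R$ with $[C_K(B_i):C_K(B)]>r\,|\Aut(B)|$ for all $i$. Set
\[\xi=\sum_{\pi}\operatorname{sgn}(\pi)\,
\bigl(B_{\pi(1)}\cap\dots\cap B_{\pi(r-1)}<\dots<B_{\pi(1)}\cap B_{\pi(2)}
<B_{\pi(1)}<B\bigr),\]
summed over the permutations of $\{1,\dots,r\}$. (For $r=1$, $\xi$ is the
vertex $B$.) In $\partial\xi$, the terms which involve $B$ cancel in pairs.
So $\partial\xi=\sum_i\xi_i$, where $\xi_i$ lies in $D(\cA(B_i))\otimes k$ and
hence is fixed by $C_K(B_i)$. Let $V$ be the span of the $K$-conjugates of
$\xi$. Then
\[\dim\partial V\le\sum_{i=1}^r[K:C_K(B_i)]<\frac{[K:C_K(B)]}{|\Aut(B)|}
\le[K:N_K(B)]\le\dim V.\]
So $V$ contains a nonzero cycle.
\end{proof}

The next lemma is a version of the homology propagation of Aschbacher and
Smith \cite{AS}. The choice of $B$ in its proof follows Piterman \cite{P1} and
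Piterman--Smith \cite{PS}.

\begin{Lem}\label{l:prop}
Let $J\nsg G$ with $\rk_p(G/J)<\infty$, and let $X$ be a $G$-poset which is not
$k$-acyclic. Assume, for each $B\in\cB_J$ such that $X^B$ is not $k$-acyclic,
that there are a subgroup $R\le G$, an $R$-cycle $\zeta$ for $B$, and a
nonbounding cycle $w$ in $X^B$ whose vertices are all fixed by $R$. Then
$W_J(X)$ is not $k$-acyclic.
\end{Lem}

\begin{proof}
Let $\Phi_n\subseteq D(W_J(X))\otimes k$ be spanned by the simplices with
$\rk(\max\sigma)\le n$. Then $\Phi_0=D(X)\otimes k$, and for $n\ge1$,
\[\Phi_n/\Phi_{n-1}=\bigoplus_{B\in\cB_J,\ \rk(B)=n}
D_B\otimes D(X^B)\otimes k,\]
where $D_B=D(\cA(B))/D(\cA(B)\smallsetminus\{B\})$ is zero in degrees above
$n$. Choose $B\in\cB_J\cup\{1\}$ of largest rank $r$ such that $X^B$ is not
$k$-acyclic. Then $\Phi_r$ has the same homology as $W_J(X)$, and we are done
if $r=0$.

If $r>0$, take $R$, $\zeta$, and $w$ for this $B$. The $R$-conjugates of $B$
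lie in $\cB_J$ and fix the vertices of $w$, so $\zeta\otimes w$ is a cycle in
$\Phi_r$. The $B$-component of its image in $\Phi_r/\Phi_{r-1}$ is
$\zeta_B\otimes w$, where $\zeta_B$ is a nonzero cycle in the top degree of
$D_B\otimes k$. By the K\"unneth formula, this is not a boundary.
\end{proof}

\begin{Thm}\label{t:nonzero}
If $G$ is $p$-tame and $O_p(G)=1$, then $\cS(G)$ is not $k$-acyclic.
\end{Thm}

\begin{proof}
\textbf{Case 1.} Assume that $\rk_p(G)<\infty$ and $O_{p'}(G)=1$. By
Proposition \ref{p:structure}(b), there is $R\nsg G$, a finite product of
infinite simple groups of Lie type in characteristics other than $p$, such that
$J=C_G(R)$ is finite. Since $O_p(J)=1$, the finite poset $X=\cS(J)$ is not
$\Q$-acyclic by \eqref{e:Q}, and hence is not $k$-acyclic. The group $R$ acts
trivially on $X$. Each $B\in\cB_J$ acts faithfully on $R$, so it has an
$R$-cycle by Lemmas \ref{l:cross} and \ref{l:cycle}(ii). Now apply Lemmas
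\ref{l:prop} and \ref{l:W}(a).

\step{Case 2.} In general, let $N$, $L$, and $\Delta$ be as in Section
\ref{s:zero}, and set $H=C_G(L)$. Then $H\cap L=Z(L)\le N$, so
$\rk_p(H)<\infty$. The subgroup $O_{p'}(H)$ lies in $N$, and so is central in
$H$. Hence the preimage of $O_p(H/O_{p'}(H))$ is the direct product of
$O_{p'}(H)$ with a $p$-group, which is normal in $G$ and thus trivial. By Case
1, $\cS(H)\cong\cS(H/O_{p'}(H))$ is not $k$-acyclic.

Set $J=HL$ and $X=\cS(H)*\Delta$. Then $\rk_p(G/J)<\infty$, and $X$ is not
$k$-acyclic since $\Delta$ retracts onto an apartment. By Lemma \ref{l:W} and
Proposition \ref{p:replace}, $\cS(G)$ has the homology of $W_J(X)$. It remains
to check the hypothesis of Lemma \ref{l:prop}.

Let $B\in\cB_J$ be such that $X^B=\cS(H)^B*\Delta^B$ is not $k$-acyclic. Then
$\cS(H)^B$ has a nonbounding cycle $w_1$, and case (ii) of Lemma
\ref{l:building} holds for $B$. Let $R/N$ be the intersection of the two Borel
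subgroups, and let $w_2$ be the fundamental cycle of $\Sigma^B$. Then
$w=w_1\otimes w_2$ does not bound in $X^B$, and $R$ fixes its vertices.

The $p'$-group $R$ is normalized by $B$. An element $b\in C_B(R)$ centralizes
$N$, and it centralizes $L/N$ by Lemma \ref{l:torus}. For $x\in L$, we then
have ${}^bx=xn$ with $n\in N$, and $x={}^{b^p}x=xn^p$, so $n=1$. Thus
$b\in B\cap H=1$. So $B$ has an $R$-cycle by Lemma \ref{l:cycle}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
If $O_p(G)\ne1$, then $\cS(K)$ is contractible for all sufficiently large
$K\in\Fin(G)$. Together with Theorem \ref{t:wild}, this shows that (d) implies
(c). By Proposition \ref{p:ext}, (c) implies (a), and clearly (a) implies (b).
If (d) fails, then $\Lambda^*(G;(kG)^\vee)=H_*(D(G)\otimes k)^\vee$ is nonzero
by \eqref{e:dual} and Theorem \ref{t:nonzero}, so (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
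By \cite[Theorem D]{O}, we may assume that $C$ is a $p'$-group. By
\eqref{e:coinv}, $(F(G)\otimes\Zp)_C$ is then a free $\Zp[G/C]$-resolution of
$D(G/C)\otimes\Zp$. So $\Lambda^*(G;M)\cong\Lambda^*(G/C;M)$ for each
$\Zp[G/C]$-module $M$. Also, $G$ is $p$-tame if and only if $G/C$ is. Now apply
Theorem \ref{ThB} to $G/C$, with $k=\F_p$.
\end{proof}

\section{Examples}\label{s:ex}

The criterion of Theorem \ref{ThB} is easy to apply to familiar classes.

\begin{Ex}
Let $G$ be an infinite simple locally finite group with an element of order
$p$. By Proposition \ref{p:structure}(b), $G$ is $p$-tame exactly when it is of
Lie type, in any characteristic. So $\Lambda^*(G;-)\ne0$ for these groups,
while $\Lambda^*(G;M)=0$ for all $M$ when $G$ is nonlinear.

A locally finite, locally solvable group has $\Lambda^*(G;-)\ne0$ exactly when
$O_p(G)=1$ and $\rk_p(G)<\infty$.
\end{Ex}

Next, the bounds in Theorem \ref{ThA}(b) cannot be lowered.

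\begin{Ex}\label{x:sharp}
Let $q\equiv1\pmod p$ be prime, and let $K$ be the product of $r$ copies of the
nonabelian group $C_q\rtimes C_p$. The group
$G=PSL_{n+1}(\overline{\F}_p)\times K$ has $\delta(G)=n+r$. By Lemma
\ref{l:W}(c) and Proposition \ref{p:replace}, $\cS(G)$ has the homology of the
join of a building of rank $n$ with $r$ sets of $q$ points. So row $\delta(G)$
is nonzero for $M=(\F_pG)^\vee$.

Now let $H$ be an abelian torsion $p'$-group of cardinality $\aleph_m$. By Holt
\cite[Theorem 1]{Ho}, $H^{m+1}(H;M_0)\ne0$ for some $\F_pH$-module $M_0$. The
groups $\Lambda^j(K;\F_pK\otimes M_0)=\Lambda^j(K;\F_pK)\otimes M_0$ are
nonzero exactly for $j=r$. The spectral sequence for a product
\cite[Proposition 4.4]{O} thus gives
$\Lambda^{r+m+1}(H\times K;\F_pK\otimes M_0)\ne0$, while $\delta(H\times K)=r$.

The restriction to $p$-local modules is also needed, since
$\Lambda^*(G;M)=H^*(G;M)$ for a finite $p'$-group $G$.
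\end{Ex}

Finally, a row can vanish even though the system which defines it does not.

\begin{Ex}\label{x:pro}
Set $S=PSL_2(\overline{\F}_p)$, let $V=\F_\ell S$ for a prime $\ell\ne p$, and
set $G=V\rtimes S$ and $M=(\F_pG)^\vee$. Then $\delta(G)=1$ and $O_p(G)=1$, so
$\Lambda^*(G;M)\ne0$ and all rows above $j=1$ vanish. The subgroups
$K=V_0\rtimes PSL_2(p^a)$, with $V_0\le V$ finite, invariant, and faithful, are
cofinal in $\Fin(G)$. Each has $p$-rank $a$, and $\Lambda^a(K;M)\ne0$ by Lemma
\ref{l:cycle}(i) and \eqref{e:dual}.
\end{Ex}

\appendix
\section{Finite and locally finite groups}

\begin{Lem}\label{l:rank}
Let $S$ be a finite $p$-group and let $Q\nsg S$. Assume that each abelian
normal subgroup of $S$ contained in $Q$ has rank at most $e$. Then
$\srk_p(Q)\le3e^2$ and $\srk_p(S/C_S(Q))\le6e^3$.
\end{Lem}

\begin{proof}
This is a standard argument. Let $U$ be maximal among these abelian subgroups,
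so that $C_Q(U)=U$. Every $p$-subgroup of $\Aut(U)$ can be generated by
$e(5e-1)/2$ elements \cite[Lemma 5]{Ro}. This bounds $\srk_p(S/C_S(U))$, and
gives the first inequality. Since $[C_S(U),Q]\le U$, taking commutators with
$3e^2$ generators of $Q$ embeds $C_S(U)/C_S(Q)$ in $U^{3e^2}$. The second
inequality follows.
\end{proof}

For $r\ge\max(5,p)$, call a finite group \emph{$r$-restricted} if
\begin{enumr}
\item it has at most $r$ nonabelian composition factors of order divisible by
$p$;
\item it has no section isomorphic to $\Alt(r)$; and
\item its $p$-solvable normal subgroups have sectional $p$-rank at most $r$.
\end{enumr}
These conditions are unaffected by factoring out a normal $p'$-subgroup.

\begin{Prop}\label{p:nosystem}
For each $m$ there is $r$ such that a finite group $K$ is $r$-restricted
whenever $K/O_{p'}(K)$ has no $m$-system.
\end{Prop}

\begin{proof}
We may assume that $O_{p'}(K)=1$. ``Bounded'' will mean bounded in terms of $m$
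and $p$. Set $Q=O_p(K)$, and let $E$ be the product of the components of $K$.

\step{Step 1.} \emph{$\srk_p(Q)$ is bounded.} By Thompson's critical subgroup
theorem \cite[Theorem 5.3.11]{Go}, $Q$ has a characteristic subgroup $C$ with
$C/Z(C)$ elementary abelian and $C_Q(C)=Z(C)$. Since $\{Z(C)\}$ is not an
$m$-system, $\rk(Z(C))<m$. So $[C,C]\le\Omega_1(Z(C))$ has order less than
$p^m$, and the centralizer in $C$ of any $m^2$ of its elements has index less
than $p^{m^3}$. If $\rk_p(C)\ge m^3+m$, the elementary abelian subgroups of
rank $m$ in $C$ would therefore form an $m$-system. So $\rk_p(C)$ is bounded,
and we apply Lemma \ref{l:rank} to $C\nsg Q$.

\step{Step 2.} \emph{$K$ has fewer than $m^2+m$ components.} Otherwise the
products of $m$ components would form an $m$-system, since their simple
quotients all have order divisible by $p$.

\step{Step 3.} \emph{The alternating sections of a component $L$ have bounded
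degree.} The simple group $S=L/Z(L)$ has no $\Aut(S)$-invariant $m$-system of
perfect subgroups. For if it had, the derived subgroups of their preimages,
together with all $K$-conjugates, would form an $m$-system in $K$: perfect
subgroups which commute modulo $Z(L)$ commute, by the three subgroups lemma. If
$S=\Alt(n)$, the alternating groups on subsets of size $5pm$ show that
$n<5pm(m+1)$.

Suppose $S=\Omega/Z(\Omega)$, where $\Omega$ is a quasisimple linear, unitary,
symplectic, or orthogonal group with natural module $V=\F^n$ and $n>8$. (Odd
dimensional orthogonal groups in characteristic $2$ are regarded as
symplectic.) Let $e$ be the order of $|\F|$ modulo $p$, or $e=1$ if $\F$ has
characteristic $p$. Set $h=em+3$, so that $SL_h(\F)$ is perfect and has
$p$-rank at least $m$. We claim that $n<4h(m+1)$.

If not, consider the perfect subgroups $U\le\Omega$ such that
\[\srk_p(U)\ge m,\qquad\dim[V,U]\le2h,\qquad\dim V/C_V(U)\le2h.\]
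They embed in $S$. The set of their images is invariant under $\Aut(S)$, since
for $n>8$ the automorphisms come from semilinear maps and duality. If $Y$ is
generated by at most $m$ of them, then $[V,Y]$ and $V/C_V(Y)$ have dimension at
most $2hm$. In the linear case, write $V=V_1\oplus V_2$ with $\dim V_1=h$,
$V_1\le C_V(Y)$, and $V_2\ge[V,Y]$, and set $U=SL(V_1)$. In the other cases,
$C_V(Y)$ contains a nondegenerate subspace of dimension at least $n-4hm\ge4h$,
and hence a hyperbolic subspace $V_1$ of dimension $2h$. Let $U\cong SL_h(\F)$
act on $V_1$ preserving a pair of complementary totally singular subspaces, and
trivially on $V_1^\perp$. In all cases, $U$ is in our set and centralizes $Y$.
This gives an $m$-system, a contradiction which proves the claim.

So $n$ is bounded if $\F$ has characteristic $p$. Otherwise
$\rk_p(GL(V))\le n/e$ is bounded, and hence so is $\srk_p(S)$. By the
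classification, in all cases either $\srk_p(S)$ is bounded, or $S$ is a section
of a finite linear group of bounded degree. In the latter case, $\srk_2(S)$ or
$\srk_3(S)$ is bounded by Lemma \ref{l:rank}. This proves Step 3.

\step{Step 4.} Let $K_0\nsg K$ consist of the elements which normalize every
component and centralize $Q/\Phi(Q)$. It has bounded index by Steps 1 and 2.
The group $K_0/C_{K_0}(Q)$ is a $p$-group, $K_0/EC_{K_0}(E)$ is solvable by the
Schreier conjecture, and $C_K(QE)$ is abelian since $QE=F^*(K)$. So $K_0/E$ is
solvable, and (i) and (ii) follow from Steps 2 and 3. If $R$ is the largest
$p$-solvable normal subgroup, then $R/Q$ acts faithfully on $Q/\Phi(Q)$ by
Hall--Higman \cite[Theorem 6.3.4]{Go}. So (iii) follows from Step 1.
\end{proof}

We use the following results about infinite simple groups. An infinite simple
locally finite group which does not have every finite group as a section is of
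Lie type over a locally finite field \cite[Theorem 2.6]{Ha}; this rests on the
classification and on work of Kegel, Belyaev, Borovik, Hartley--Shute, and
Thomas. Such a group $S$ is the union of a chain of finite subfield subgroups
$S(q)$ of the same type. Each automorphism of $S$ is a product of inner,
diagonal, graph, and field automorphisms (see \cite{St,Ha2}). Hence the finite
subgroups of $\Out(S)$ have bounded rank, and
\begin{equation}\label{e:Lie}
\text{a finite group of automorphisms of $S$ normalizes $S(q)$ for all large
$q$.}
\end{equation}

\begin{Prop}\label{p:structure}
Let $G$ be locally finite.
\begin{enuma}
\item If for some $r$ the $r$-restricted subgroups are cofinal in $\Fin(G)$,
then $G$ is $p$-tame.
\item If $\rk_p(G)<\infty$ and $O_p(G)=O_{p'}(G)=1$, then $G$ has a normal
subgroup with finite centralizer which is a direct product of finitely many
infinite simple groups of Lie type, in characteristics other than $p$.
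\end{enuma}
\end{Prop}

\begin{proof}
The hypothesis of (b) implies that of (a), by Proposition \ref{p:nosystem} with
$m>\srk_p(G)$. In (a), we may assume that $O_{p'}(G)=1$. Let $R$ be the largest
normal locally $p$-solvable subgroup of $G$. Fix an ultrafilter on the set of
$r$-restricted subgroups $K$ for which each element of $G$ lies in almost all
$K$.

\step{Step 1.} We have $\srk_p(R)\le r$ by (iii), so $O_{p',p}(R\cap K)$ has
index at most $|GL_r(p)|$ in $R\cap K$ by Hall--Higman. The elements which lie
in $O_{p'}(R\cap K)$ for almost all $K$ form a normal $p'$-subgroup of $G$,
which is trivial. Those which lie in $O_{p',p}(R\cap K)$ for almost all $K$
therefore form a normal $p$-subgroup of $G$, of finite index in $R$. If
$O_p(G)=1$, it follows that $R$ is finite, and then that $R=1$.

In general, locally finite $p$-groups of finite rank are Chernikov groups, and
so are periodic groups of automorphisms of Chernikov groups
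\cite[\S\S1.F--1.G]{KW}. So $R$ and $G/C_G(R)$ are Chernikov groups, and in
particular are virtually abelian.

\step{Step 2.} The group $\bar G=G/R$ has no nontrivial locally $p$-solvable
subnormal subgroup. For $H$ subnormal in $\bar G$, let $\nu(H)\le r$ be the
number of nonabelian composition factors of order divisible by $p$ in
$H\cap\bar K$, for almost all $K$. If $H_0\nsg H$, then $\nu(H_0)\le\nu(H)$,
with equality only if $H/H_0$ is locally $p$-solvable.

Inside a given nontrivial subnormal subgroup, choose a nontrivial subnormal
subgroup $H$ with $\nu(H)$ minimal. Let $S\nsg H$ be the union of the
$p$-solvable residuals of its finite subgroups. Then $S\ne1$, and $S$ has no
nontrivial locally $p$-solvable quotient. If $1\ne S_0\nsg S$, then
$\nu(S_0)=\nu(S)$ by minimality, so $S_0=S$. Thus $S$ is nonabelian simple.

Distinct nonabelian simple subnormal subgroups commute. So by (i), $\bar G$ has
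only finitely many of them, say $S_1,\dots,S_t$. Their product is normal, and
has trivial centralizer by the last paragraph. By (ii), each $S_i$ is finite or
of Lie type.

In case (b), we have $R=1$, and no infinite $S_i$ has characteristic $p$. The
centralizer of the product of the infinite $S_i$ acts faithfully on the product
of the finite ones. This proves (b).

\step{Step 3.} Let $M/R$ be the product of those $S_i$ which are infinite of
characteristic $p$. The other $S_i$ have finite sectional $p$-rank, and the
finite subgroups of each $\Out(S_i)$ have bounded rank. So
$\srk_p(G/M)<\infty$. Since $M/R$ has no nontrivial virtually abelian quotient,
$M=RC_M(R)$ by Step 1. Thus $C_M(R)$ is a central extension of $M/R$ by $Z(R)$,
which is a $p$-group.

The Schur multiplier of $M/R$ is a torsion $p'$-group, since this is true of
the large subfield subgroups \cite[Theorem 6.1.4]{GLS}. Hence the derived
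subgroup $L$ of $C_M(R)$ maps isomorphically onto $M/R$. So $M=R\times L$ and
$\srk_p(G/L)<\infty$, which proves (a).
\end{proof}

\begin{Lem}\label{l:torus}
Let $L$ be a finite direct product of simple groups of Lie type over infinite
locally finite fields of characteristic $p$. An automorphism $b$ of $L$ of
$p$-power order, which normalizes each of two opposite Borel subgroups and
centralizes their intersection $T$, is trivial.
\end{Lem}

\begin{proof}
Each factor meets $T$ nontrivially, so we may assume that $L$ is simple, and
that the Borel subgroups are the standard ones. Then $b=t\gamma\phi$, where $t$
is diagonal, $\gamma$ is a graph automorphism, and $\phi$ is induced by an
automorphism of the field $\F$ (the larger field in the twisted cases). Since
$t$ centralizes $T$, so does $\gamma\phi$.

The rank one subgroups attached to the simple roots of the $BN$-pair meet $T$
in infinite subgroups $T_i$ with pairwise finite intersections. So $\gamma$
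induces the trivial symmetry of the diagram, and we may take $\gamma=1$. For
some $i$, the group $T_i$ is $\phi$-equivariantly a quotient of $\F^\times$ by
a finite subgroup. Thus $\phi$ fixes a subgroup of finite index in $\F^\times$,
and $\phi=1$ since $\F$ is infinite. Finally, diagonal automorphisms have order
prime to $p$.
\end{proof}

\begin{Lem}\label{l:cross}
Let $L$ be a finite direct product of simple groups of Lie type over infinite
locally finite fields of characteristics other than $p$. Let $B$ be a finite
elementary abelian $p$-group which acts on $L$, and let $b\in B$ act
nontrivially. Then there is a hyperplane $B'<B$ with $b\notin B'$ and
$[C_L(B'):C_L(B)]=\infty$.
\end{Lem}

\begin{proof}
We may assume that $B$ permutes the factors transitively. Let $S$ be a factor,
of characteristic $\ell$, and set $B_1=N_B(S)$. By \eqref{e:Lie}, $S$ is the
union of a chain of $B_1$-invariant subgroups
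$S(q)=O^{\ell'}(\bG^{\sigma_q})$. Here $\bG$ is a fixed adjoint simple
algebraic group over $\overline{\F}_\ell$, with Lie algebra $\mathfrak g$, and
$\sigma_q$ is a Steinberg endomorphism. The index of $S(q)$ in
$\bG^{\sigma_q}$ is bounded. Let $L(q)$ be the product of the $B$-conjugates of
$S(q)$. We write $\asymp$ for equality up to factors bounded independently of
$q$.

Let $\Gamma$ be the group generated by the bijective endomorphisms of $\bG$.
The absolute value of the eigenvalues on the character lattice defines a
homomorphism $\tau\mapsto q_\tau$ from $\Gamma$ onto an infinite cyclic group
of positive real numbers. Its kernel is the group $\Aut(\bG)$ of algebraic
automorphisms, the elements with $q_\tau>1$ are the Steinberg endomorphisms,
and we index so that $q_{\sigma_q}=q$. Restriction identifies
$C_\Gamma(\sigma_q)/\gen{\sigma_q}$ with $\Aut(S(q))$ \cite[\S1.15 and Theorem
2.5.4]{GLS}.

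Let $B_0\le B_1$ consist of the elements whose action lifts to
$\Aut(\bG)\cap C_\Gamma(\sigma_q)$. These lifts are unique, so $B_0$ acts on
$\bG$. They commute with all lifts of elements of $B_1$, since the commutators
lie in $\Aut(\bG)\cap\gen{\sigma_q}=1$. As $p\ne\ell$, there are only finitely
many conjugacy classes of homomorphisms $B_0\to\Aut(\bG)$. After passing to a
subsequence, we may assume that $B_0$ and this class are independent of $q$.

Let $A\le B_1$, and set $A_0=A\cap B_0$. The group of all lifts of elements of
$A$ is generated by the image of $A_0$ and one Steinberg endomorphism $\tau$,
with $q_\tau=q^{1/[A:A_0]}$. The group $C_{\bG}(A_0)$ is $\tau$-stable and has
a bounded number of components. Its identity component is reductive of
dimension $\dim\mathfrak g^{A_0}$, again since $p\ne\ell$. By the order formula
for finite reductive groups \cite[\S2.9]{Ca},
\[|C_{S(q)}(A)|\asymp|C_{\bG}(A_0)^\tau|\asymp
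q^{\dim(\mathfrak g^{A_0})/[A:A_0]}.\]
Set $V=\Ind_{B_0}^B(\mathfrak g)$. For any $A\le B$ we have
$\dim V^A=[B:AB_0]\dim\mathfrak g^{A\cap B_0}$, and hence
\begin{equation}\label{e:order}
|C_{L(q)}(A)|=|C_{S(q)}(A\cap B_1)|^{[B:AB_1]}\asymp q^{\dim(V^A)/[B_1:B_0]}.
\end{equation}

Since $L$ has no proper subgroup of finite index, $[L(q):C_{L(q)}(b)]$ is
unbounded. So $b$ acts nontrivially on $V$ by \eqref{e:order}. The module $V$
is a sum of characters of $B$. Let $B'$ be the kernel of one of them which is
nontrivial on $b$. Then $\dim V^{B'}>\dim V^B$, and
$[C_{L(q)}(B'):C_{L(q)}(B)]$ is unbounded by \eqref{e:order} again.
\end{proof}

\end{document}
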